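# A SHORT PROOF OF THE SPLITTER THEOREM FOR CYCLICALLY FIVE-CONNECTED CUBIC GRAPHS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Let $G$ and $H$ be non-isomorphic cyclically 5-connected cubic graphs such that $H$ has a subdivision of $G$ as a subgraph. Robertson, Seymour and Thomas proved that, apart from exceptions involving biladders, $G$ can be enlarged inside $H$, keeping its connectivity, by adding either one edge or a pentagon with five spokes. They also proved that the first operation suffices when $H$ is dodecahedrally connected. We give a short proof of both assertions. It replaces their classification of the ways to eliminate a circuit of length four by an extremal choice of a 5-edge cut and of one bridge of a pentagon. Only Menger's theorem is assumed.

## 1. INTRODUCTION

Tutte conjectured that a bridgeless cubic graph with no subdivision of the Petersen graph is 3-edge-colorable. In their work on this conjecture, Robertson, Seymour and Thomas [8] described the highly connected cubic graphs with no such subdivision. One of their tools is a theorem [7] that enlarges one cyclically 5-connected cubic graph inside another by a step of bounded size. That theorem is our subject.

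We say that $H$ *contains* $G$ if a subgraph of $H$ is isomorphic to a subdivision of $G$. To *add a handle* between two edges is to subdivide both and join the two new vertices. The model for the theorem is the following case of a result of Tutte [9], which we shall not use.

**(1.1)** *If a 3-connected cubic graph $H$ contains a smaller 3-connected cubic graph $G$, then $H$ contains a graph obtained from $G$ by adding a handle between two distinct edges.*

A simple cubic graph on at least ten vertices is *cyclically 5-connected* if no set of at most four edges separates two circuits. Let $G$ be such a graph. Two edges are *close* if an end of one is equal or adjacent to an end of the other. A *handle expansion* of $G$ arises by adding a handle between two edges that are not close. A *circuit expansion* arises by subdividing each edge of a pentagon (a circuit of length five) once, and matching the five new vertices, in cyclic order, to a new pentagon.

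For odd $p\ge5$ and even $p\ge10$, the *biladder* $\Gamma_p$ has vertices $u_i,v_i$ and edges $u_iu_{i+1}$, $u_iv_i$, $v_iv_{i+2}$, where $i\in\mathbb Z_p$. Thus $\Gamma_5$ is the Petersen graph and $\Gamma_{10}$ is the Dodecahedron. We recall the meaning of "dodecahedrally connected" in Section 5. The following combines the two main theorems, (1.3) and (1.4), of [7].

**(1.2)** *Let $G,H$ be non-isomorphic cyclically 5-connected cubic graphs, not both biladders, such that $H$ contains $G$. If $G\cong\Gamma_p$ with $p\in\{5,10\}$, assume that $H$ does not contain $\Gamma_{p+2}$. Then $H$ contains a cyclically 5-connected handle or circuit expansion of $G$. If $H$ is dodecahedrally connected, it contains a cyclically 5-connected handle expansion of $G$.*

Generation theorems in which $G$ is not prescribed came earlier. They are due to Barnette [2] and Butler [3] for planar graphs, and to McCuaig [4] and Aldred, Holton and Jackson [1] in general. The only previous proof of (1.2) that we know is the one in [7]. It passes through graphs with circuits of length four, shows that such a circuit can be eliminated by one of eight types of expansion, and then analyzes these types. Those intermediate theorems have uses of their own. We neither need nor reprove them.

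We use one auxiliary operation, denoted by $\&$ in [7]. Let $x_1,\dots,x_6$ be a trail in $G$. Replace $x_3x_4$ by a path $x_3,l',l,x_4$, join $l$ to a new vertex subdividing $x_1x_2$, and join $l'$ to a new vertex subdividing $x_5x_6$. We call the result the *ladder expansion* along the trail. Most of our work goes into the following.

**(1.3)** *Let $G,H$ be non-isomorphic cyclically 5-connected cubic graphs. If $H$ contains $G$ but contains no handle or ladder expansion of $G$, then $H$ contains a circuit expansion of $G$ and is not dodecahedrally connected.*

Here is the idea. We find a pentagon of $G$ and a connected subgraph of $H$, called a hub, that is attached all around it. Working inside a minimal side of a 5-edge cut, we make the paths leaving the pentagon short and then make the hub large. The hub is then attached to all five sides of the pentagon, and no single edge separates two sides from two others within it. Menger's theorem now supplies the new pentagon.

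Several ingredients come from [7], and we prove each of them here. They are the reroutings, the augmenting path argument in (2.2) and its first use in (3.5), and the treatment of biladders in Section 6. Also, (2.1) and (3.1) are variants of [7, (2.1) and (7.1)]. Rerouting to enlarge a bridge goes back to Tutte [10]; for its use with subdivisions, and for bridges attached to three segments, see [6, 8]. Minimal sides of cuts are a standard tool in this area [4, 5].

For $X\subseteq V(G)$, let $\delta X$ be the set of edges with exactly one end in $X$. We write $P[x,y]$ for a subpath of a path $P$, and $\setminus$ for deletion. In a cubic graph, a nonempty set $X$ that spans no circuit has $|\delta X|\ge|X|+2$. Hence a cyclically 5-connected graph is 3-connected, has girth at least five, and each of its cuts of size at most four has a side with at most two vertices. In particular, *the first and last edges of a path of length four are close only if the ends of the path are adjacent.*

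Section 2 collects general tools. Hubs are found in Section 3, and the extremal choice is made in Section 4. We prove (1.3) in Section 5 and deduce (1.2) in Section 6.

## 2. EXPANSIONS AND REROUTINGS

We first settle the connectivity assertion in (1.2).

**(2.1)** *Let $G$ be cyclically 5-connected. Let $G'$ be either a cubic graph of girth at least five that contains $G$ and has at most four more vertices, or a circuit expansion of $G$. Then $G'$ is cyclically 5-connected. In particular, so is every handle expansion of $G$.*

*Proof.* Let $S$ be the subdivision of $G$ in $G'$. Suppose that $|\delta X|\le4$ and that $X$ and its complement both span circuits. We may assume that $X$ contains at most two vertices of $G$.

In the first case $|X|\in\{5,6\}$, and $X$ spans at least $(3|X|-4)/2>|X|$ edges. This is impossible with girth at least five.

In the second case let $D$ be the new pentagon. Suppose that $V(D)\subseteq X$. From each vertex of $D$, go along the matching edge, then forward to a vertex of the old pentagon, and then away from that pentagon until $X$ is left. These five paths are edge-disjoint, a contradiction. So $V(D)\not\subseteq X$. A circuit spanned by $X$ does not lie in $S$, so it meets $D$ and contains two subdividing vertices. Thus $\delta X$ has at least two edges in $D$, and at most two in $S$. Since $G$ is 3-connected, $X\cap V(S)$ is interior to a single subdivided edge, again a contradiction. ∎

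Let $J$ be a loopless cubic graph, possibly with parallel edges, and let $H$ be cubic. An *embedding* $\eta$ of $J$ in $H$ is an isomorphism from a subdivision of $J$ to a subgraph $\eta(J)$ of $H$. The paths $\eta(e)$, for $e\in E(J)$, are its *segments*. We use the same name for a vertex of $J$ and for its current image. A *jump* is a path of positive length whose ends are in $\eta(J)$ and which has no other vertex or edge in $\eta(J)$. Its ends are interior vertices of segments.

Let $P$ be a jump from $x\in\eta(e)$ to $y\in\eta(f)$. In three situations we may *reroute along $P$*, that is, add $P$ to the image and *free* another path by deleting its edges and interior vertices.

- If $e=f$, we free $\eta(e)[x,y]$.
- If $e\ne f$ have a common end $u$, we may *move $u$ to $x$*. This frees $\eta(f)[u,y]$ and transfers $\eta(e)[u,x]$ to the third segment at $u$.
- If $e,uv,f$ are the edges of a path, we may *reroute $\eta(uv)$*. This frees $\eta(uv)$, moves $u$ to $x$ and $v$ to $y$, and transfers $\eta(e)[u,x]$ and $\eta(f)[v,y]$ to the third segments at $u$ and $v$.

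**(2.2)** *Let $H$ be cyclically 5-connected and let $\eta$ embed $J$ in $H$. Let $Q$ be an induced circuit of $J$ of length at most four such that $J\setminus V(Q)$ has a circuit. Then, after a sequence of reroutings, some jump joins $\eta(Q)$ to $\eta(J\setminus V(Q))$. Each of these reroutings is along a jump with an end in the current $\eta(Q)$, and moves only vertices of $Q$.*

*Proof.* Put $K=\eta(J\setminus V(Q))$. Direct the segments between $K$ and $\eta(Q)$ towards $\eta(Q)$; there are at most four. Call a path *admissible* if it starts in $\eta(Q)$ and traverses no edge against its direction. Let $X$ be the set of vertices reached by admissible paths. Every edge of $\delta X$ is directed into $X$, so no segment has two of them, and $|\delta X|\le4$. Hence $X$ meets $K$.

Take a shortest admissible path $W$ to $K$. It begins with a jump $P$ from $\eta(e)$, for some $e\in E(Q)$, to a vertex $z$. If $z\in K$ we are done. Otherwise $z$ is on the directed segment at some $q\in V(Q)$. Since $Q$ has length at most four, $q$ is an end of $e$ or is adjacent in $Q$ to one. So we can reroute along $P$, moving $q$ to $z$. This does not change $K$, and every newly directed edge comes from the old $\eta(Q)$. The part of $W$ after $z$ is therefore a shorter admissible path for the new embedding, and we repeat. ∎

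We shall use Menger's theorem as follows. In a connected graph of maximum degree at most three, let $Y,Z$ be disjoint vertex sets, each vertex of which is incident with at most one edge leaving its set. If no edge separates $Y$ from $Z$, then there are two edge-disjoint $Y$–$Z$ paths, and the degree conditions make them disjoint.

Suppose further that the interiors of the two paths are nonempty and lie in a connected subgraph $X$ disjoint from $Y\cup Z$. Then some path of $X$, a *link*, joins them and is otherwise disjoint from them. Also, an unused vertex of $Y$ with a neighbor in $X$ can be *swapped in*: follow a path from it through $X$ until one of the two paths is met, and discard the beginning of that path. The same holds for $Z$.

## 3. HUBS

Throughout Sections 3–5, $G$ and $H$ satisfy the hypotheses of (1.3). Thus, for every embedding of $G$ in $H$, *every jump joins the segments of two close edges.*

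Let $\eta$ embed $G$ in $H$. A *piece* is a nonempty connected subgraph $B$ of $H\setminus V(\eta(G))$. Its *feet* are its neighbors in $\eta(G)$. Any two feet are joined by a jump through $B$, and a jump disjoint from $B$ does not end at a foot. If a rerouting along a jump disjoint from $B$ frees a path containing a foot, we always add the interior of that path to $B$. The ends of the freed path then become feet.

Let $C$ be a pentagon of $G$ with vertices $u_1,\dots,u_5$ in order, and let $v_i$ be the neighbor of $u_i$ outside $C$. The $v_i$ are distinct. The segments $S_{12},S_{23},S_{34},S_{45},S_{51}$ of $\eta(C)$ are its *sides*, and the segments $L_i=\eta(u_iv_i)$ are its *legs*. Put $R=\eta(G\setminus V(C))$, which has a circuit, and let $R_i$ be the union of the two segments of $R$ at $v_i$.

No jump joins a side to the opposite leg, and a jump from $S_{12}$ to $R$ ends on $R_1\cup R_2$. These facts and the next three lemmas will be used under all rotations and reflections of the numbering.

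**(3.1)** *If $P$ is a jump from $S_{12}$ to $y\in S_{34}$, then no jump disjoint from $P$ joins $S_{51}$ to $S_{23}\cup S_{34}[u_3,y]$.*

*Proof.* Reroute $S_{23}$ along $P$. The second jump, extended along the freed path if it ends there, now joins $S_{51}$ to $L_3$. ∎

In particular there is no *cross*, that is, no pair of disjoint jumps whose ends lie on four different sides and alternate around $\eta(C)$.

A piece *covers* $u_i$ if it has a foot on a side incident with $u_i$.

**(3.2)** *Let $B$ be a piece that covers $u_3$ and $u_4$.*

(i) *$B$ has no foot on $L_1$.*

(ii) *If $B$ has a foot $p\in S_{12}$, then no jump disjoint from $B$ joins $S_{12}[p,u_2]$ to $R_1$.*

(iii) *If $B$ has feet $q\in S_{51}$, $p\in S_{12}$ and $r\in S_{34}$, then no jump disjoint from $B$ joins $S_{51}[q,u_1]\cup S_{12}[u_1,p]$ to $R_1$.*

*Proof.* If $B$ has no foot on $S_{34}$, then it has feet on $S_{23}$ and $S_{45}$, and we reroute $S_{34}$ through $B$. In either case, a jump through $B$ now joins $S_{34}$ to any given foot on $L_1$ or $S_{12}$. This proves (i). It also proves (ii): together with a jump from $S_{12}[p,u_2]$ to a segment $\eta(v_1w)$ of $R_1$, it would give the ladder expansion along $u_4,u_3,u_2,u_1,v_1,w$.

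For (iii), suppose by symmetry that such a jump $P$ joins $x\in S_{12}[u_1,p]$ to $\eta(v_1w)$. Reroute along a jump through $B$ from $q$ to $p$, moving $u_1$ to $q$. Now $P$, extended along the freed path, joins $\eta(v_1w)$ to $p$. A disjoint jump through $B$ joins the new $S_{12}[u_1,p]$ to $r$. This gives the ladder expansion along $w,v_1,u_1,u_2,u_3,u_4$, a contradiction. ∎

**(3.3)** *Let $B$ be a piece that covers $u_3,u_4,u_5$, and let $P$ be a jump disjoint from $B$ with ends $x,y$.*

(i) *If $x,y$ lie on different sides in the path $S_{51}\cup S_{12}\cup S_{23}$, then no foot of $B$ lies between them on this path.*

(ii) *If $x\in S_{12}$ and $y\in L_3$, then $B$ has no foot on $S_{12}[x,u_2]\cup S_{23}$.*

*Proof.* Suppose that there is such a foot. In (ii), rerouting $S_{23}$ along $P$ gives $B$ a foot on $L_2$, while $B$ still covers $u_4,u_5$. This contradicts (3.2)(i).

In (i), suppose first that the two sides are adjacent, say $S_{51}$ and $S_{12}$. Move $u_1$ to the end of $P$ on the side containing the foot. The foot is now on $L_1$, contrary to (3.2)(i).

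Otherwise reroute $S_{12}$ along $P$. This leaves $S_{34}$ and $S_{45}$ unchanged, and gives $B$ a foot on $L_1$ or $L_2$, say $L_1$. By (3.2)(i), $B$ has no foot on $S_{34}$, so it originally had feet on $S_{23}$ and $S_{45}$. The first of these is either still on $S_{23}$ or now on $L_2$. Both possibilities contradict (3.2)(i). ∎

A *hub* is a piece that covers every vertex of $C$. A side is *bare* if the hub has no foot on it. Bare sides are pairwise disjoint. So we can number $C$ so that $S_{51},S_{12},S_{34}$ are not bare, and so that $S_{45}$ is bare if any side is.

**(3.4)** *Every foot of a hub lies on $\eta(C)$.*

*Proof.* By (3.2)(i) no foot lies on a leg. Number $C$ as above, and suppose that a foot lies on a segment $\eta(f)$ of $R$. Then $f$ has an end in each of $\{v_5,v_1\}$, $\{v_1,v_2\}$ and $\{v_3,v_4\}$, so by symmetry $f=v_1v_3$. Consider the pentagon $u_3u_2u_1v_1v_3$. The piece has a foot on its leg $\eta(u_3u_4)$ and covers $u_1$ and $v_1$, contrary to (3.2)(i). ∎

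Let $A\subseteq V(H)$ with $|\delta A|=5$. An embedding of $G$ *fits* $A$ if the vertices it maps into $A$ are exactly those of a pentagon $C$. Each leg then contains exactly one edge of $\delta A$. Hence $A$ includes $\eta(C)$, every jump with an end on $\eta(C)$, and every hub. Rerouting along such a jump preserves the fit if only vertices of $C$ are moved.

A *diagonal* is a jump between two disjoint sides. We call $A$ a *site* if some embedding that fits $A$ has a diagonal.

**(3.5)** *For some embedding of $G$, some pentagon has a hub. If $A$ is a site, the embedding can be chosen to fit $A$, with that pentagon mapped into $A$.*

*Proof.* We first find a jump between the segments of two disjoint edges. Some jump exists, since $H$ is 3-connected and not isomorphic to $G$. If its ends are on one segment, apply (2.2) to the resulting circuit of length two. Discarding the parallel segment not met by the new jump, we obtain a jump between distinct segments of $G$.

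If these segments have a common end $u$, apply (2.2) to the resulting triangle. Let $a^*$ denote the vertex of the triangle adjacent to a neighbor $a$ of $u$. We obtain a jump from some $\eta(a^*b^*)$ to $\eta(f)$, where $f$ is not incident with $u$ and, by symmetry, not with $a$. Discarding the other segment of the triangle at $a^*$ leaves a jump from $\eta(ua)$ to $\eta(f)$.

The two disjoint edges are close. Call them $au$ and $vc$, where $u$ has neighbors $a,b,v$ and $v$ has neighbors $c,d,u$. So $H$ contains the graph obtained from $G\setminus\{u,v\}$ by adding a circuit $Q=a^*b^*d^*c^*$ and edges $aa^*,bb^*,cc^*,dd^*$. Discarding either $a^*c^*$ or $b^*d^*$ leaves a subdivision of $G$. By (2.2) we may assume that a jump $P$ joins $x\in\eta(Q)$ to $z\in\eta(f)$, where $f$ is an edge of $G\setminus\{u,v\}$. Using the symmetries $(a\,b)(c\,d)$ and $(a\,c)(b\,d)(u\,v)$ of the notation, we show the following.

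(1) *For some embedding of $G$, a piece has feet on $\eta(ua)$, $\eta(vc)$ and $\eta(sw)$, where $s\in\{a,b\}$ is an end of $f$, and $w\ne u$.*

Suppose first that $x\in\eta(a^*c^*)$. Discarding $b^*d^*$ shows that $f$ is close to $uv$, so we may assume that $a$ or $b$ is an end of $f$. Discard $a^*c^*$ instead. The interiors of $\eta(a^*c^*)$ and $P$ form the required piece, with $sw=f$.

We may now assume that $x\in\eta(a^*b^*)$. Discard $a^*c^*$, so that $u,x,a^*,a$ lie on $\eta(ua)$ in order and $\eta(a^*c^*)$ is a jump. The edge $f$ is close to $ua$. If neither $a$ nor $b$ is an end of $f$, then $f=a'a''$ with $a'$ adjacent to $a$, and we have the ladder expansion along $c,v,u,a,a',a''$. So we may assume that $a$ is an end of $f$. Let $aw$ be the edge at $a$ other than $au$ and $f$. Reroute along $P$, moving $a$ to $z$. The interiors of the freed path and of $\eta(a^*c^*)$ form a piece. Its feet include $x$, $c^*$ and the old image of $a$, which is now on $\eta(aw)$. This proves (1).

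By (1), $sw$ and $vc$ are close, so $u,s,w,c,v$ form a pentagon. The piece covers $w$ and $c$. If $s=b$, it has a foot on the leg at $u$, contrary to (3.2)(i). Thus $s=a$, and the piece is a hub.

If $A$ is a site, start the third paragraph with a fitting embedding and a diagonal from $S_{51}$ to $S_{23}$. As long as the vertices of $Q$ are mapped into $A$, all of $\delta A$ lies in the image, and every jump from $\eta(Q)$ lies in $A$. So the reroutings in (2.2) keep $Q$ in $A$, and $z\in A$. Hence $f$ is incident with $u_3$, $u_4$ or $u_5$, and not with $v_1$ or $v_2$. Since $a$ is an end of $f$, we have $\{a,c\}=\{u_3,u_5\}$. The pentagon found is therefore $C$, and the embedding in (1) fits $A$. ∎

## 4. ISOLATING A PENTAGON

The next result is the heart of the proof.

**(4.1)** *There are an embedding $\eta$ of $G$, a pentagon $C$ and a hub $B$ such that*

(a) *no side is bare,*

(b) *exactly five edges of $H$ leave $V(B)\cup V(\eta(C))$, and*

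(c) *no edge separates $B$ into two parts that both have feet on more than one side.*

*Proof.* If there is a site, let $A$ be a minimal one, and consider only embeddings that fit $A$, with $C$ the pentagon mapped into $A$. Otherwise let $A=V(H)$ and impose no restriction. In either case no proper subset of $A$ is a site.

By (3.5) we can choose $\eta$, $C$ and a hub $B$. Do so with the total length of the legs minimum and, subject to that, with $B$ as large as possible. Then $B$ is a component of $H\setminus V(\eta(G))$, and its feet lie on $\eta(C)$ by (3.4).

Delete the feet from $\eta(C)$ and call the remaining components *gaps*. A gap contains at most two of the $u_i$. It is *long* if it contains two, and so includes a bare side, and *short* otherwise.

(1) *If a jump $P$ joins a vertex $x$ of a short gap $I$ to a vertex $y\notin I$, then for some $i$ we have $u_i\in I$, $y\in R_i$, and the side opposite $u_i$ is bare.*

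Since $x$ is not a foot, $P$ is disjoint from $B$. We may assume that $x\in S_{12}$, so $y\notin L_4$.

- If $y\in S_{12}$, then a foot lies between $x$ and $y$. Rerouting along $P$ keeps the legs and enlarges the hub, a contradiction.
- If $y$ is on another side, then $y\in I$ by (3.3)(i), a contradiction.
- If $y\in L_2$, move $u_2$ to $y$. The piece remains a hub, because if a foot is freed then $x$ becomes a foot on the new $S_{12}$. But the legs are shorter, a contradiction. The case of $L_1$ is symmetric.
- If $y\in L_3$, then $u_2,u_3\in I$ by (3.3)(ii), although $I$ is short. The case of $L_5$ is symmetric.

Thus $y\in R$, and we may assume that $y\in R_1$. By (3.2)(ii) there is no foot on $S_{12}[u_1,x]$, so $u_1\in I$. Since $I$ is short, it lies between a foot on $S_{51}$ and a foot on $S_{12}$. By (3.2)(iii), $S_{34}$ is bare. This proves (1).

(2) *If no jump joins a short gap $I$ to a vertex outside $I$, then $I$ is a single vertex $u_i$.*

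Let $X$ consist of $I$ and the components of $H\setminus V(\eta(G))$ that have a neighbor in $I$. Then $\delta X$ consists of two edges of $\eta(C)$ and at most one edge of a leg. Since $R$ has a circuit, $X$ spans none. So $|X|=1$ and $|\delta X|=3$, which proves (2).

(3) *No side is bare.*

Suppose that $S_{45}$ is bare and $S_{51},S_{12},S_{34}$ are not. Let $Y$ be the set of feet on $S_{51}\cup S_{12}$, and let $Z$ be the set of the other feet. By (1) and (2), $Y\cup\{u_1\}$ is the vertex set of a subpath of $\eta(C)$. Consider $B$ together with the edges to its feet. If one edge separated $Y$ from $Z$ in this graph, then $u_1$ and the part containing $Y$ would form a set that spans a circuit and is left by only four edges, which is impossible.

So there are two disjoint jumps through $B$ from $Y$ to $Z$. Let one, $P$, join $p\in Y$ to $p'$, and let the other, $Q$, join $q\in Y$ to $q'$. By swapping in feet we may assume that $p\in S_{12}$ and $q\in S_{51}$, and that $p',q'$ lie on different sides unless $S_{23}$ is bare. By (3.1), $p'$ precedes $q'$ on the path $S_{23}\cup S_{34}$ from $u_2$ to $u_4$. In particular $q'\in S_{34}$. Let $N$ be a link between $P$ and $Q$ in $B$.

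Reroute $S_{45}$ along $Q$, and if $S_{23}$ is bare, also reroute $S_{23}$ along $P$. Call the result $\eta'$. We check that $\eta'$ has a diagonal and that (2) applies to every short gap of $\eta$.

If $S_{23}$ is bare, then $N$ is a diagonal. The vertices opposite bare sides, $u_2$ and $u_5$, lie in long gaps, so (2) applies by (1).

If $S_{23}$ is not bare, then the interiors of $P$ and $N$ form a piece for $\eta'$ with feet on $S_{12}$, $S_{23}$ and the new $S_{45}$. This gives a diagonal. By (3.2)(iii) for this piece, no jump of $\eta$ joins the gap containing $u_2$ to $R_2$. Again (2) applies by (1).

Let $A'$ be $V(B)\cup V(\eta(C))$ with the long gaps removed. The edges leaving $A'$ are two for each long gap and one for each $u_i$ in a short gap, five in all. The embedding $\eta'$ fits $A'$. So $A'$ is a site properly included in $A$, a contradiction. This proves (3).

By (1), (2) and (3), every vertex of $\eta(C)$ other than the $u_i$ is a foot. Thus (a) and (b) hold. Suppose that an edge $e$ separates $B$ into pieces $B_1,B_2$, contrary to (c).

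They are not both hubs. Otherwise each has feet on at least three sides, so we may assume that they have feet $p_1,p_2$, respectively, on $S_{12}$, with $p_1$ nearer to $u_1$. Since $B_2$ covers $u_5$, a jump through $B_2$ joins $p_2$ to $S_{51}$ or $S_{45}$. This contradicts (3.3)(i) for $B_1$.

We may therefore assume that $B_1$ does not cover $u_4$. Then $B_2$ has feet on $S_{34}$ and $S_{45}$. Let $T$ be the shortest subpath of $S_{51}\cup S_{12}\cup S_{23}$ that contains the feet of $B_1$. Its ends $q,s$ lie on different sides, and are joined by a jump $Q$ through $B_1$. By (3.3)(i), $B_2$ has no foot on $T$.

Put $X=V(B_1)\cup V(T)$. This set spans a circuit, and $\delta X$ consists of $e$, two edges of $\eta(C)$, and one edge for each $u_i$ in $T$. Hence $u_1,u_2\in T$ and $|\delta X|=5$; say $q\in S_{51}$ and $s\in S_{23}$.

Take $T\cup Q$ as the new image of $C$. Move $u_5$ to $q$ and $u_3$ to $s$, extending their legs along the old $S_{51}$ and $S_{23}$. Let the new $L_4$ run from $v_4$ along the old $L_4$ and $S_{34}$ to a foot of $B_2$, and then through $B_2$, $e$ and $B_1$ until it first meets $Q$. This embedding fits $X$. By (3), $B_1$ has a foot on $S_{12}$, and a jump through $B_1$ joins this foot to $Q$ or to the new $L_4$. It cannot end on $L_4$, so it is a diagonal. Thus $X$ is a site properly included in $A$, a contradiction. ∎

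## 5. CAPS

Fix $\eta,C,B$ as in (4.1). The two results of this section prove (1.3).

**(5.1)** *There is a circuit in $B$ that is joined to the five sides, in their cyclic order, by five disjoint paths through $B$. Thus $H$ contains a circuit expansion of $G$.*

*Proof.* Choose feet $t_1,\dots,t_5$, one on each side, in order. Let $F$ consist of $B$ and its edges to these feet. By (4.1)(c), no edge of $F$ separates two of the $t_i$ from two others.

If a circuit of $F$ is joined to four or five of the $t_i$ by disjoint paths, then the two cyclic orders agree, for otherwise there is a cross. So it suffices to find a circuit joined to all five.

By Menger's theorem there are two disjoint paths from $\{t_1,t_2\}$ to $\{t_3,t_4\}$, and then two disjoint paths between these. This gives a circuit $D$ and disjoint paths $M_i$ from $t_i$ to $d_i\in V(D)$, for $1\le i\le4$, each meeting $D$ only in $d_i$. Take a path from $t_5$ to their union. We are done if it ends on $D$, so assume that it ends on $M_j\setminus d_j$.

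Let $Z$ be the vertex set of $D$ and the three paths $M_i$ with $i\ne j$. Then $t_j$ and $t_5$ lie in one component of $F\setminus Z$. By Menger's theorem there are disjoint paths $P,P'$ from $\{t_j,t_5\}$ to $Z$. Swapping in $d_j$ if necessary, we may assume that $P$ ends at $d_j$. Let $N$ be a link between them in that component.

We are done if $P'$ ends on $D$, so let it end on $M_k\setminus d_k$. Then $d_j$ and $d_k$ are consecutive among $d_1,\dots,d_4$ on $D$. For otherwise a path from $t_j$ to $t_k$ avoiding $D$ forms a cross with a path through $D$ between the other two of $t_1,\dots,t_4$. Replace the arc of $D$ between $d_j$ and $d_k$ that contains no other $d_i$ by the route along $P$, $N$, $P'$ and $M_k$. The unused parts of $P,P',M_k$ and the other two $M_i$ join the new circuit to all five feet. ∎

The *cap* consists of an *inner* circuit $y_1\dots y_5$, a *rim* circuit $u_1p_1u_2p_2\dots u_5p_5$, five *spokes* $y_ip_i$, and a *pendant* edge at each $u_i$. It is the Dodecahedron with the edges of one face deleted. If $\delta A$ is a matching of size five in $H$, the *shore* of $A$ is the subgraph formed by the edges with at least one end in $A$.

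In these terms, the definition in [7] reads as follows. A cyclically 5-connected cubic graph is *dodecahedrally connected* if, whenever the cap embeds in a shore with leaves mapped to leaves, so does a graph obtained from the cap by adding a handle between two edges that are not close and not both pendant. The two embeddings must give the leaves of the shore the same cyclic order, up to reversal.

**(5.2)** *$H$ is not dodecahedrally connected.*

*Proof.* Suppose that it is. Put $A=V(B)\cup V(\eta(C))$. The five edges of $\delta A$ lie on different legs, so they form a matching. By (5.1) the cap embeds in the shore of $A$. Hence so does the cap with a handle between edges $e,f$ as in the definition.

Combine this with the part of $\eta(G)$ outside $A$. We obtain a new embedding of $G$ in which the rim is the image of $C$. The images of the inner circuit and the spokes, without the $p_i$, form a hub $B'$ with feet $p_1,\dots,p_5$. Let $P$ be the image of the handle.

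Suppose that $f$ is pendant. If $e$ is a spoke or an inner edge, then adding the interior of $P$ to $B'$ contradicts (3.4). Otherwise we may assume that $P$ starts on $S_{12}$. Since $e,f$ are not close, $P$ ends on $L_3$, $L_4$ or $L_5$. The leg $L_4$ is opposite $S_{12}$, and the other two are excluded by (3.3)(ii). So neither edge is pendant.

If both are rim edges, then they lie on different sides and each arc between them contains some $p_i$, contrary to (3.3)(i). Any two inner edges are close. So we may assume that $e$ is incident with $p_1$, and that $f$ is a spoke or an inner edge, not incident with $y_1$.

If $f$ is incident with $y_3$ or $y_4$, then $P$ extends to a jump from the side containing $p_1$ to $p_3$ or $p_4$, respectively, avoiding the image of the path $p_5y_5y_1y_2p_2$. This is a cross.

So by symmetry $f=y_2p_2$. As $e,f$ are not close, $e=u_1p_1$. Now $P$ extends along the spoke to a jump ending at $p_2$, and $p_1$ lies between the ends of this jump. But $B'$ without the interior of that spoke is still a hub, contrary to (3.3)(i). ∎

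## 6. BILADDERS

We now drop the hypotheses of (1.3) and deal with ladder expansions. The first lemma follows the argument of [7, (7.2) and (7.3)].

**(6.1)** *Let $G$ be cyclically 5-connected, and let a cubic graph $H$ contain a ladder expansion $G'$ of $G$ but no handle expansion of $G$. Then $G\cong\Gamma_p$ and $G'\cong\Gamma_{p+2}$ for some $p$.*

*Proof.* Call a trail *good* if $H$ contains the ladder expansion along it. Let $v_1,v_3,u_3,u_2,v_2,v_4$ be a good trail, and let $u_4$ and $v_5$ be the third neighbors of $u_3$ and $v_3$. For some embedding $\eta$ of $G$ there are disjoint jumps $P$ from $\eta(v_1v_3)$ to $l$, and $P'$ from $\eta(v_2v_4)$ to $l'$, where $u_3,l',l,u_2$ lie on $\eta(u_3u_2)$ in order.

Reroute $\eta(v_3u_3)$ along $P$. Now $l'$ is on $\eta(u_3u_4)$, so $u_3u_4$ is close to $v_2v_4$. The path $u_4,u_3,u_2,v_2,v_4$ shows that $u_4$ is adjacent to $v_4$. The freed path is a jump from $\eta(v_3v_5)$ to a vertex between $l'$ and $u_4$. Hence $v_2,v_4,u_4,u_3,v_3,v_5$ is a good trail.

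The new trail determines the old one, so this operation permutes the finitely many good trails. Iterate it in both directions from the trail that defines $G'$. We obtain vertices $u_i,v_i$ for all $i\in\mathbb Z$, such that $u_i$ has three distinct neighbors $u_{i-1},u_{i+1},v_i$, and $v_i$ has three distinct neighbors $v_{i-2},v_{i+2},u_i$.

Let $p>0$ be least such that $\{u_i,v_i\}$ meets $\{u_{i+p},v_{i+p}\}$ for some $i$. Since the girth is at least five, $p\ge5$. If $u_i=v_{i+p}$, then $v_{i+p-2}\in\{u_{i-1},u_{i+1},v_i\}$, contrary to minimality. Symmetrically, $v_i\ne u_{i+p}$. If $v_i=v_{i+p}$, then minimality forces $v_{i\pm2}=v_{i+p\pm2}$, and so $u_i=u_{i+p}$. If $u_i=u_{i+p}$, it forces $u_{i\pm1}=u_{i+p\pm1}$, and so $v_i=v_{i+p}$.

Both sequences therefore have period $p$, and the $2p$ vertices in a period are distinct. The girth excludes $p=6,8$. Since $G$ is connected, $G\cong\Gamma_p$. Finally, $G'$ arises by inserting two new indices between $2$ and $3$, so $G'\cong\Gamma_{p+2}$. ∎

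The next lemma is [7, (7.4) and (7.5)], where the verification is left to the reader.

**(6.2)** *Let $n\ge9$ be odd or let $n\ge14$ be even. Then $\Gamma_n$ has girth five, and every handle or circuit expansion of $\Gamma_n$ contains an expansion of $\Gamma_{n-2}$ of the same kind.*

*Proof.* Call the edges $u_iu_{i+1}$ *outer*, the edges $v_{i-1}v_{i+1}$ *inner*, and the edges $u_iv_i$ *rungs*. Deleting two consecutive rungs leaves a subdivision of $\Gamma_{n-2}$.

A circuit of length at most five has two rungs, $a\ge1$ outer edges and $b\ge1$ inner edges, where $a+b\le3$ and $a\equiv\pm2b\pmod n$. So it is a pentagon $u_iu_{i+1}u_{i+2}v_{i+2}v_i$. Deleting the rungs with indices $i+3$ and $i+4$ leaves this pentagon intact, which settles circuit expansions.

For handles, place the edges $u_iu_{i+1}$, $v_{i-1}v_{i+1}$ and $u_iv_i$ at positions $i+\frac12$, $i$ and $i$ on a circle of length $n$. Two edges of a biladder are close exactly when one of the two arcs between them has length in the set $\Lambda$ given by

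- $\Lambda=\{0,2,4\}$ for two inner edges,
- $\Lambda=\{1,3\}$ for an inner edge and a rung,
- $\Lambda=[0,2]$ otherwise.

Let the handle join edges whose arcs have lengths $d\le n-d$, neither in $\Lambda$. An arc of length at least three has two consecutive rungs in its interior. Deleting them shortens that arc by two, and preserves the other arc and the types of the two edges.

We are therefore done unless $n-d-2\in\Lambda$. In that case, since $n-d\ge9/2$, we have $n-d\in\{5,6\}$, and $\Lambda$ is one of the first two sets. Then $n\le12$, so $n$ is odd and $d\ge3$. Now $d-2$ differs in parity from the members of $\Lambda$, and we shorten the arc of length $d$ instead. ∎

*Proof of (1.2).* By (2.1), all handle and circuit expansions of $G$ are cyclically 5-connected. We use induction on $|V(H)|-|V(G)|$, and may assume that $H$ contains no handle expansion of $G$. If $H$ contains no ladder expansion either, the theorem follows from (1.3).

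Otherwise, by (6.1), $G\cong\Gamma_p$ and $H$ contains $\Gamma_{p+2}$. By hypothesis $p\notin\{5,10\}$ and $H$ is not a biladder. The graph $\Gamma_{p+2}$ is cyclically 5-connected by (6.2) and (2.1), and is isomorphic to none of $\Gamma_5$, $\Gamma_{10}$ and $H$. By induction, $H$ contains a handle or circuit expansion of $\Gamma_{p+2}$, and contains a handle expansion if it is dodecahedrally connected. By (6.2), $H$ contains an expansion of $G$ of the same kind. ∎

## REFERENCES

1. R. E. L. Aldred, D. A. Holton and B. Jackson, Uniform cyclic edge connectivity in cubic graphs, *Combinatorica* **11** (1991), 81–96.
2. D. Barnette, On generating planar graphs, *Discrete Math.* **7** (1974), 199–208.
3. J. W. Butler, A generation procedure for the simple 3-polytopes with cyclically 5-connected graphs, *Canad. J. Math.* **26** (1974), 686–708.
4. W. McCuaig, Edge reductions in cyclically $k$-connected cubic graphs, *J. Combin. Theory Ser. B* **56** (1992), 16–44.
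5. R. Nedela and M. Škoviera, Atoms of cyclic connectivity in cubic graphs, *Math. Slovaca* **45** (1995), 481–499.
6. S. Norin and R. Thomas, Non-planar extensions of subdivisions of planar graphs, arXiv:1402.1999.
7. N. Robertson, P. D. Seymour and R. Thomas, Cyclically five-connected cubic graphs, arXiv:1503.02298, version revised 24 March 2017.
8. N. Robertson, P. D. Seymour and R. Thomas, Excluded minors in cubic graphs, arXiv:1403.2118.
9. W. T. Tutte, Convex representations of graphs, *Proc. London Math. Soc.* **10** (1960), 304–320.
10. W. T. Tutte, How to draw a graph, *Proc. London Math. Soc.* **13** (1963), 743–767.
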